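\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{booktabs}
\usepackage{xspace}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\textnormal{OPT}}
\newcommand{\GS}{\textnormal{\textsc{Geometric-Sampling}}\xspace}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Non-monotone Submodular Maximization with\\
Logarithmic Adaptivity: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fahrbach, Mirrokni, and Zadimoghaddam proved that a nonnegative submodular
function on $n$ elements can be maximized under a cardinality constraint $k$ to
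within an expected factor of $0.039-\varepsilon$, using $O(\log(n))$ adaptive
rounds and $O(n\log(k))$ expected oracle queries. We give a short,
self-contained proof of their theorem. Our algorithm samples the ground set at
rates that are fixed in advance and grow by a factor of four per phase. It does
not estimate batch sizes, guess the optimal value, or call an algorithm for
unconstrained maximization. Its analysis uses only submodularity and linearity
of expectation. The resulting bounds are stronger than the original ones: an
expected $1/16$-approximation in at most $\log_2(n)+7$ rounds, with at most
$2n/3+1$ queries in expectation.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Many selection problems reward coverage and penalize redundancy. Their
objectives, like the cut function of a graph, are often submodular but not
monotone, so adding an element can make a solution worse. When such an
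objective is costly to evaluate, two resources matter. One is the total number
of evaluations. The other is the \emph{adaptivity}, the number of sequential
rounds into which the evaluations can be grouped. \citet{BS18} showed that a
constant-factor approximation under a cardinality constraint requires
$\Omega(\log(n)/\log\log(n))$ rounds.

\citet{FMZ19b} nearly matched this bound for non-monotone functions with a
nearly linear number of queries. Their main result (Theorems~3.1 and~3.2 of the
corrected version) consists of two guarantees, for an error $\varepsilon$ and a
failure probability $\delta$. In $O(\log(n/\delta)/\varepsilon)$ rounds, one
can find a feasible set whose expected value is at least
\begin{itemize}
\item $0.026(1-\varepsilon)(1-\delta)\OPT$, using
  $O(n\log(k)/\varepsilon^2+\delta n^2)$ expected queries; or
\item $0.039(1-\varepsilon)(1-\delta)\OPT$, using
  $O(n\log(k)\log^3(1/\varepsilon)/\varepsilon^5+\delta n^2)$ expected queries.
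\end{itemize}
This paper derives both guarantees from one elementary argument.

\medskip\noindent\textbf{Results and Techniques.}
We obtain expected value $\OPT/16=0.0625\cdot\OPT$ in at most $\log_2(n)+7$
rounds with at most $2n/3+1$ expected queries (Theorem~\ref{thm:main}). This
implies both statements above for all $\varepsilon,\delta\in(0,1)$, where, as
usual, logarithms inside $O(\cdot)$ are taken to be at least one.

The difficulty in adding a batch of elements at once is that elements which
look valuable separately may be redundant together. Earlier proofs use the
oracle to choose a batch small enough that little is wasted, and then show that
it is large enough to make progress. We fix all sampling rates beforehand and
allow a batch to be almost entirely wasted. The elements that look valuable at
the start of a phase were valuable throughout the previous phase, and that
phase sampled them at a quarter of the current rate. In expectation, therefore,
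\emph{the value promised by a batch is at most four times the value delivered
by the batch before it}. This pays for the waste. Stopping at rate $1/4$ keeps
every element unsampled with probability at least $2/3$, which takes care of
non-monotonicity.

\begin{table}[t]
\caption{Low-adaptivity algorithms for non-monotone submodular maximization
under a cardinality constraint, for constant $\varepsilon$. The earlier query
bounds are those tabulated by \citet{CK24} and \citet{CCK25}.}
\label{tab:comparison}
\begin{center}
\small
\begin{tabular}{lccc}
\toprule
Algorithm & Approximation & Adaptivity & Queries \\
\midrule
\citet{FMZ19b} & $0.039-\varepsilon$ & $O(\log(n))$ & $O(n\log(k))$ \\
\citet{EN20} & $1/e-\varepsilon$ & $O(\log(n))$ & $O(nk^2\log^2(n))$ \\
\citet{AFL21} & $0.171-\varepsilon$ & $O(\log(n))$ & $O(nk\log(n)\log(k))$ \\
\citet{CK24} & $1/6-\varepsilon$ & $O(\log(n))$ & $O(n\log(k))$ \\
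\citet{CCK25} & $1/e-\varepsilon$ & $O(\log(n)\log(k))$ & $O(n\log(n)\log(k))$ \\
This paper & $1/16$ & $O(\log(n))$ & $O(n)$ \\
\bottomrule
\end{tabular}
\end{center}
\end{table}

\medskip\noindent\textbf{Related Works.}
The original proof builds on the threshold sampling procedure of
\citet{FMZ19a}, which finds batch sizes by statistical estimation. It runs this
procedure for $O(\log(k)/\varepsilon)$ guesses of $\OPT$, applies unconstrained
maximization to the leftover candidates, downsamples the result, and balances
two cases conditioned on all estimates being correct. The constant $0.039$ also
relies on the $(1/2-\varepsilon)$-approximation of \citet{CFK19}.

The simplest earlier proof that we know is due to \citet{CK24}. They replace
estimation by a rule that selects a prefix of a random permutation. They show
that each iteration makes progress with probability at least $1/2$, compare the
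iterations with independent trials, and apply a Chernoff bound. For each guess
of $\OPT$, this procedure is run twice and combined with unconstrained
maximization. Our proof needs no prefix selection, progress lemma, tail bound,
guess, or unconstrained subroutine. Their approximation ratio is better than
ours, as are several others in Table~\ref{tab:comparison}.

The ingredients of our algorithm have appeared before. Using the current value
divided by $k$ as a threshold, and returning the last $k$ accepted elements, is
an idea of \citet{Kuh21}. It was parallelized for monotone functions, with a
prefix selection rule, by \citet{CDK21}. Handling non-monotonicity by
subsampling and Lemma~\ref{lem:sampling} follows \citet{FHK17}, as does the
device of fixing an element's gain before revealing whether it was sampled. The
sequential algorithm \textsf{LAR} of \citet{PTHT23} combines subsampling with
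the growing threshold, and ours can be viewed as a parallel version of it.
Querying all prefixes of a sequence in one round comes from \citet{BRS19}.
Keeping failed elements in an auxiliary set but out of the solution is due to
\citet{CK24} and the corrected version of \citet{FMZ19b}. Fixed schedules of
geometrically increasing sampling rates were used for set cover and hypergraph
matching by \citet{DDLM24}. Our contribution is the way these ideas are combined
and the comparison of consecutive phases in Section~\ref{sec:analysis}.%
\footnote{We claim no priority for the linear query bound. We recall a
manuscript titled \emph{Boosting Parallel Algorithms in Linear Queries for
Non-Monotone Submodular Maximization} that announces a constant factor with
$O(\log(n))$ rounds and $O(n)$ queries, but we have not been able to consult
it.}

\section{Preliminaries}
\label{sec:preliminaries}

Let $N=\{1,\dots,n\}$ and $f:2^N\to\R_{\ge0}$. Write
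$\Delta(x,S)=f(S\cup\{x\})-f(S)$, which is zero when $x\in S$. We assume that
$f$ is \emph{submodular}, meaning that $\Delta(x,S)\ge\Delta(x,S')$ whenever
$S\subseteq S'$ and $x\notin S'$. Adding the elements of a set $T$ to $S$ one at
a time then gives
\begin{equation}
\label{eq:submodular}
  f(S\cup T)\le f(S)+\sum_{x\in T}\Delta(x,S).
\end{equation}
We do not assume that $f(\emptyset)=0$. Given an integer $k\ge1$, fix a set
$S^*$ that maximizes $f$ among sets of size at most $k$, and let
$\OPT=f(S^*)$.

An algorithm learns about $f$ by querying an oracle for values $f(S)$. An
\emph{adaptive round} is a group of polynomially many queries, all chosen
before any of them is answered. Computation between rounds does not count
toward adaptivity.

We use one standard fact, whose short proof is included in
Appendix~\ref{app:preliminaries}.

\begin{lemma}[\citealp{BFNS14}]
\label{lem:sampling}
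Let $h:2^N\to\R_{\ge0}$ be submodular, and let $X\subseteq N$ be any random set
with $\Pr(x\in X)\le p$ for all $x\in N$. Then
$\E[h(X)]\ge(1-p)h(\emptyset)$.
\end{lemma}

\section{Non-monotone Submodular Maximization}
\label{sec:nonmonotone}

Algorithm~\ref{alg:main} maintains an auxiliary set $S$, a list $L$ of accepted
elements of $S$, and the total gain $v\ge0$ of the accepted elements. Both $S$
and $L$ may have more than $k$ elements. At any moment, the \emph{score} of an
element $x\in N$ is defined from the current $S$ and $v$ by
\[
  g(x)=
  \begin{cases}
    \Delta(x,S) & \text{if } \Delta(x,S)>v/k,\\
    0 & \text{otherwise.}
  \end{cases}
\]
Each phase draws a sample and discards the sampled elements whose score is
zero. All the others are added to $S$, one after another. An element is
accepted if its score is still positive when its turn comes. Since it enters
$S$ either way, the queries for the whole batch can be made together.

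\begin{algorithm}[H]
\caption{\GS}
\label{alg:main}
\textbf{Input:} oracle for $f:2^N\to\R_{\ge0}$, constraint $k$
\begin{algorithmic}[1]
  \STATE Set $r\gets\lceil\log_4(24n)\rceil$
  \STATE Initialize $S\gets\emptyset$, $v\gets0$, $L\gets$ empty list
  \FOR{phase $i=1$ to $r$}
    \STATE Put each $x\in N$ in $Q_i$ independently with probability
           $p_i=4^{\,i-r-1}$
    \STATE Set $T_i\gets\{x\in Q_i: g(x)>0\}$
    \FOR{$x\in T_i$ in increasing order}
      \STATE Set $w(x)\gets g(x)$ \hfill // uses the current $S$ and $v$
      \STATE If $w(x)>0$, append $x$ to $L$
      \STATE Update $S\gets S\cup\{x\}$ and $v\gets v+w(x)$
    \ENDFOR
  \ENDFOR
  \STATE \textbf{return} the set $R$ of the last $\min\{k,|L|\}$ elements of $L$
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:main}
Let $f$ be nonnegative and submodular. The set $R$ returned by \GS satisfies
$|R|\le k$ and $\E[f(R)]\ge\OPT/16$. The algorithm always uses at most
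$\log_2(n)+7$ adaptive rounds, and it makes at most $2n/3+1$ queries in
expectation.
\end{theorem}

\subsection{Prerequisite Notation and Lemmas}

Let $S_i$, $v_i$, and $g_i$ denote $S$, $v$, and $g$ at the end of phase $i$,
with $i=0$ referring to the initial state. Let
\[
  G_i=\sum_{x\in N}\E[g_i(x)]
\]
be the expected total score after phase $i$. We set $p_{r+1}=1$, so that
$p_{i+1}=4p_i$ for all $1\le i\le r$. Scores are nonnegative, and elements of
$S$ have score zero. In particular, the sets $T_i$ are disjoint and each $w(x)$
is assigned at most once.

\begin{lemma}
\label{lem:monotone}
The score of an element never increases.
\end{lemma}

\begin{proof}
Let $(S,v)$ be a state and $(S',v')$ a later one, so $S\subseteq S'$ and
$v\le v'$. If the later score of $x$ is positive, then $x\notin S'$ and
$\Delta(x,S)\ge\Delta(x,S')>v'/k\ge v/k$. The earlier score is then
$\Delta(x,S)$, which is at least the later score $\Delta(x,S')$.
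\end{proof}

The next lemma, which adapts an argument of \citet{Kuh21}, says that the output
retains half of the total gain.

\begin{lemma}
\label{lem:last-k}
In every execution, $f(R)\ge f(\emptyset)+v_r/2$.
\end{lemma}

\begin{proof}
Let $w(R)=\sum_{x\in R}w(x)$. For $x\in R$, the number $w(x)$ is the marginal
gain of $x$ to a set that excludes $x$ and contains all earlier elements of
$R$. Hence $f(R)\ge f(\emptyset)+w(R)$ by submodularity. If $|L|\le k$, then
$w(R)=v_r$. Otherwise, $v$ had already reached $v_r-w(R)$ before the first
element of $R$ was accepted, so each of the $k$ elements of $R$ has
$w(x)>(v_r-w(R))/k$. Summing over $R$ gives $w(R)>v_r/2$.
\end{proof}

\subsection{Analysis of the Approximation Factor}
\label{sec:analysis}

We bound the gain of each phase from below using the scores at its end, and the
growth of $f(S)$ from above using the scores at its start. The two resulting
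sums differ by a shift of one index.

\begin{lemma}
\label{lem:lower}
We have $\displaystyle\E[v_r]\ge\sum_{i=1}^r p_iG_i$.
\end{lemma}

\begin{proof}
Fix a phase $i$. For every $x\in N$, sampled or not, let $\gamma(x)$ be the
score of $x$ at the moment when the inner loop has processed exactly those
elements of $T_i$ that are smaller than $x$. If $x\in T_i$, then
$\gamma(x)=w(x)$. If $x\in Q_i\setminus T_i$, then $g_{i-1}(x)=0$, so
$\gamma(x)=0$ by Lemma~\ref{lem:monotone}. Therefore
\[
  v_i-v_{i-1}=\sum_{x\in Q_i}\gamma(x).
\]
The value $\gamma(x)$ is determined by $Q_1,\dots,Q_{i-1}$ and
$Q_i\cap\{1,\dots,x-1\}$, so it is independent of the event $x\in Q_i$. Also,
$\gamma(x)\ge g_i(x)$ by Lemma~\ref{lem:monotone}. Thus
\[
  \E[v_i-v_{i-1}]=p_i\sum_{x\in N}\E[\gamma(x)]\ge p_iG_i,
\]
and the lemma follows by summing over $i$.
\end{proof}

\begin{lemma}
\label{lem:upper}
We have
$\displaystyle\E[f(S_r\cup S^*)]\le f(\emptyset)+\E[v_r]+\sum_{i=0}^r p_{i+1}G_i$.
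\end{lemma}

\begin{proof}
For $1\le i\le r$, inequality~\eqref{eq:submodular} and the definition of $T_i$
give
\[
  f(S_i)-f(S_{i-1})\le\sum_{x\in T_i}\Delta(x,S_{i-1})
  =\sum_{x\in Q_i}g_{i-1}(x).
\]
The right side has expectation $p_iG_{i-1}$, because $Q_i$ is independent of
$g_{i-1}$. Next, every element satisfies $\Delta(x,S_r)\le g_r(x)+v_r/k$ by the
definition of the score. Since $|S^*|\le k$, inequality~\eqref{eq:submodular}
also gives
\[
  f(S_r\cup S^*)-f(S_r)\le v_r+\sum_{x\in N}g_r(x).
\]
Here the right side has expectation $\E[v_r]+p_{r+1}G_r$. Add these $r+1$
inequalities and take expectations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The output has at most $k$ elements by construction. Each element lies in $S_r$
with probability at most $\sum_{i=1}^r p_i<1/3$. Applying
Lemma~\ref{lem:sampling} to the nonnegative submodular function
$h(X)=f(X\cup S^*)$ shows that $\E[f(S_r\cup S^*)]\ge\frac23\OPT$. Singletons
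are feasible and $f(\emptyset)\ge0$, so $g_0(x)\le\OPT$ for all $x$, and hence
$p_1G_0\le4^{-r}n\cdot\OPT\le\OPT/24$. It follows that
\begin{align*}
  \frac23\OPT
  &\le f(\emptyset)+\E[v_r]+p_1G_0+4\sum_{i=1}^r p_iG_i
    &&\text{(Lemma~\ref{lem:upper} and $p_{i+1}=4p_i$)}\\
  &\le f(\emptyset)+5\,\E[v_r]+\frac{\OPT}{24}
    &&\text{(Lemma~\ref{lem:lower})}\\
  &\le 10\,\E[f(R)]+\frac{\OPT}{24}
    &&\text{(Lemma~\ref{lem:last-k} and $f(\emptyset)\ge0$).}
\end{align*}
Rearranging gives $\E[f(R)]\ge\OPT/16$.

It remains to count rounds and queries. In phase $i$, the value $f(S_{i-1})$ is
already known, except that $f(\emptyset)$ is queried in the very first round.
One round queries $f(S_{i-1}\cup\{x\})$ for all $x\in Q_i$, which determines
$T_i$. A second round queries $f(S_{i-1}\cup(T_i\cap\{1,\dots,x\}))$ for all
$x\in T_i$. The marginal gains needed by the inner loop are the consecutive
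differences of these values, starting from $f(S_{i-1})$, so the loop runs
without further access to the oracle. There are thus at most
$2r\le\log_2(24n)+2\le\log_2(n)+7$ rounds. The number of queries is at most
$1+2\sum_{i=1}^r|Q_i|$, whose expectation is
$1+2n\sum_{i=1}^r p_i\le 1+2n/3$.
\end{proof}

\section{Conclusions}
\label{sec:conclusion}

The theorem of \citet{FMZ19b} can be proved without adapting batch sizes to the
objective. With a fixed geometric schedule, the bounds on rounds and queries
are immediate, and the approximation factor follows by charging each phase to
the one before it. We chose the constants for ease of checking. It would be
interesting to know whether an equally short argument can approach the ratio
$1/e$ with the same resources.

\appendix

\section{Missing Analysis from Section~\ref{sec:preliminaries}}
\label{app:preliminaries}

The following argument is that of \citet{BFNS14}.

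\begin{proof}[Proof of Lemma~\ref{lem:sampling}]
Let $q_j=\Pr(j\in X)$, and relabel the elements so that
$q_1\ge\dots\ge q_n$. Set $q_{n+1}=0$, $N_0=\emptyset$, and
$N_j=\{1,\dots,j\}$. Adding the elements of $X$ in increasing order and using
submodularity gives
$h(X)\ge h(\emptyset)+\sum_{j\in X}\bigl(h(N_j)-h(N_{j-1})\bigr)$.
Taking expectations and collecting terms, we get
\[
  \E[h(X)]
  \ge(1-q_1)h(\emptyset)+\sum_{j=1}^n(q_j-q_{j+1})h(N_j)
  \ge(1-p)h(\emptyset),
\]
since $h$ is nonnegative and $q_1\le p$.
\end{proof}

\end{document}
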